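\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the unbalanced spatial-segregation limit]{A short proof of the spatial-segregation limit for two-species exclusion processes under unbalanced reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayashi derived vanishing, moving and immovable interfaces from an exclusion process in which a mobile and an immobile species kill each other at a diverging rate. We give a short proof of these limits. The relative entropy method is replaced by a count of close pairs in a dual process, and the construction of sub-solutions by an energy identity common to the three regimes. Most of the original assumptions are weakened. Two assertions of the original statements need an additional condition on the initial data. We prove them under such a condition and show by examples that they fail without it.
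\end{abstract}
\maketitle

\section{Introduction}

When two species destroy each other much faster than they diffuse, they come to occupy disjoint regions. The spatial-segregation limit, or fast-reaction limit, asks how the boundary between these regions evolves. If one species is immobile, a basic model is
\begin{equation}\label{PDE}
\begin{cases}
\partial_t u=\Delta u-Ku^{m_1}v^{m_2},\\
\partial_t v=-Ku^{m_3}v^{m_4},
\end{cases}
\qquad K\to\infty .
\end{equation}
The reaction is called \emph{balanced} if the two reaction terms are proportional. The limit is then a Stefan problem; see \cite{HHP96}, and \cite{DHMP99} for two mobile species.

For unbalanced reactions, Iida, Monobe, Murakawa and Ninomiya \cite{IMMN17} found three kinds of behavior. With $m_4=1$, they occur for
\begin{equation}\label{exponents}
(m_1,m_2,m_3)=
\begin{cases}
(m,1,1)&\text{(Case 1: the interface vanishes at once),}\\
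(1,m,1)&\text{(Case 2: it moves by a Stefan law),}\\
(1,1,m)&\text{(Case 3: it does not move),}
\end{cases}
\end{equation}
where $m>3$, $m\ge1$ and $m>1$, respectively. By constructing barriers, Tsukamoto extended Case 1 to all $m>1$ \cite{T23,T26a} and treated Case 3 without assuming that the limit is smooth \cite{T25}. He has recently classified the limits of \eqref{PDE} for all exponents at least one, for fixed continuous initial data, starting from an energy estimate \cite{T26b}.

On the microscopic side, De Masi, Funaki, Presutti and Vares \cite{DFPV19} obtained the two-phase Stefan problem from exclusion processes with balanced killing. Hayashi \cite{H21} then derived all three regimes \eqref{exponents} from a particle system. His proof has a probabilistic part, which compares the particles with a spatial discretization of \eqref{PDE}, and a PDE part, which finds the limit of the discretization. The first uses Yau's relative entropy method \cite{Y91}, the flow lemma of \cite{JM18}, integration by parts for inhomogeneous product measures, concentration inequalities and a gradient bound for the discrete heat kernel. The second needs, in Case 1, a two-stage sub-solution and a rate of convergence for the discrete heat equation. We keep the division into two parts, but use none of these tools.

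In the probabilistic part we follow the set of coordinates on which an observable depends. This is the branching and stirring dual process of De Masi, Ferrari and Lebowitz \cite{DFL86} and Durrett and Neuhauser \cite{DN94}. It is usually coupled with a branching random walk, a step which we avoid. A product measure fails to solve the forward equation only through pairs of nearby coordinates; this computation is familiar from correlation estimates \cite{DP91}, and its adjoint form is \cite[Lemma 4.2]{H21}. By Duhamel's formula it is therefore enough to bound the time which dual particles spend near each other, and one explicit test function does this. Marton's coupling \cite{M86,M96} takes care of non-product initial laws.

In the PDE part we borrow the energy functional and its dissipation identity from \cite[Lemma 2.1]{T26b}. The dissipation consists of two terms. In \cite[Lemma 3.1]{T26b} the first is combined with a cut-off argument. We observe that the second shows directly that the smaller reaction term disappears at positive times, in Cases 1 and 3 alike. A mass balance controls the initial layer, so that weak convergence of the initial data suffices.

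The results are Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, which correspond to the theorems with the same numbers in \cite{H21}. (All references to \cite{H21} are to its arXiv version.) We allow $K=o(\log N)$ instead of $K\le\delta(\log N)^{1/2}$. Case 1 is proved for $m\ge2$ and measurable data, and in Case 3 the identity $v=v_0$ needs no regularity of the limit. Two assertions of \cite{H21} are false under the hypotheses printed there: the formula for the limit of the immobile species in Case 2 when $m\ge2$, and the heat equation, with the accompanying formula for $\zeta$, in Case 3. Counterexamples are given in Remarks \ref{ex2} and \ref{ex3}. We prove each of the two under one further condition on the initial density of the immobile species, which the initial data constructed in \cite[Section 2]{H21} satisfy. Everything else in the three theorems is proved with no additional assumption.

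Section \ref{sec:model} describes the model and the results, and Section \ref{sec:strategy} reduces them to the two parts. The probabilistic part is Section \ref{sec:prob}. Section \ref{sec:PDE} contains the deterministic estimates, and Sections \ref{sec:1}--\ref{sec:3} apply them to the three cases.

\begin{remark}
The two statements labelled \emph{Proposition} are quoted from the literature. The second is used only for a counterexample.
\end{remark}

\section{The model and results}\label{sec:model}

\subsection{Microscopic model}
Let $\T^d_N=(\Z/N\Z)^d$. A configuration is a pair $\eta=(\eta_1,\eta_2)$ of elements of $\{0,1\}^{\T^d_N}$, where $\eta_i(x)$ is the number of type-$i$ particles at $x$. Write $\eta_i^{x,y}$ for $\eta_i$ with the values at $x$ and $y$ exchanged, and $\eta_i^x$ for $\eta_i$ with the value at $x$ flipped. Given $K=K(N)\ge1$, let $\eta_t=(\eta_{1,t},\eta_{2,t})$ be the Markov process with generator
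\begin{align*}
L_Nf(\eta)={}&N^2\sum_{\{x,y\}:\,|x-y|=1}\big[f(\eta_1^{x,y},\eta_2)-f(\eta)\big]\\
&+K\sum_x\eta_1(x)\eta_2(x)\Big\{c_{1,x}(\eta)\big[f(\eta_1^x,\eta_2)-f(\eta)\big]+c_{2,x}(\eta)\big[f(\eta_1,\eta_2^x)-f(\eta)\big]\Big\}.
\end{align*}
Fix an integer $m$ and distinct non-zero $z_1,\dots,z_{m-1}\in\Z^d$. The rates are as follows.
\begin{description}
\item[Case 1] $c_{1,x}=\prod_j\eta_1(x+z_j)$ and $c_{2,x}=1$, with $m\ge2$.
\item[Case 2] $c_{1,x}=\prod_j\eta_2(x+z_j)$ and $c_{2,x}=1$, with $m\ge1$.
\item[Case 3] $c_{1,x}=1$ and $c_{2,x}=\prod_j\eta_1(x+z_j)$, with $m\ge2$.
\end{description}
We write $\mathbb P_\mu$ and $\E_\mu$ when the initial law is $\mu$. The empirical measures on $\T^d=(\mathbb R/\Z)^d$ are
\[
\pi^N_{i,t}=N^{-d}\sum_x\eta_{i,t}(x)\delta_{x/N},\qquad i=1,2.
\]
A function $f$ on $\T^d_N$ is identified with the step function on $\T^d$ which equals $f(x)$ on the cube of side $1/N$ centered at $x/N$. We put
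\[
\nabla^Nf(x)=\big(N(f(x+e_j)-f(x))\big)_{j=1}^d,\qquad \Delta^Nf(x)=N^2\sum_{y:\,|y-x|=1}(f(y)-f(x)).
\]

\subsection{Hydrodynamic limit}
Fix $T>0$ and let $Q_T=[0,T]\times\T^d$. The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] The functions $u^N_0,v^N_0:\T^d_N\to[0,1]$ satisfy $|\nabla^Nu^N_0|,|\nabla^Nv^N_0|\le C_0K$.
\item[(A2)] Let $\nu^N_0$ be the product Bernoulli measure with mean $(u^N_0,v^N_0)$. The initial law $\mu^N_0$ has relative entropy $H(\mu^N_0|\nu^N_0)=\int\log(d\mu_0^N/d\nu_0^N)\,d\mu_0^N=O(N^{d-\delta_0})$ for some $\delta_0>0$.
\item[(A3)] $K\to\infty$ and $K=o(\log N)$.
\end{itemize}
We also use the next condition, with $k=1$ or $k=m$.
\begin{itemize}
\item[(W$_k$)] There are $u_0,v_0:\T^d\to[0,1]$ with $u_0v_0=0$ such that $u^N_0\rightharpoonup u_0$ and $(v^N_0)^k\rightharpoonup v_0^k$ weakly in $L^2(\T^d)$.
\end{itemize}
In \cite{H21} it is further required that $e^{-C_1K}\le u^N_0,v^N_0\le C_2<1$ and $K\le\delta(\log N)^{1/2}$. The condition (B2) used there in Case 2 is (W$_m$). The conditions used there in Cases 1 and 3 both imply (W$_1$). Indeed, (B1) includes uniform convergence of the data, while (B3) asks for almost everywhere convergence to non-zero limits with $u_0v_0=0$, where $u_0$ is continuous and $v_0$ is bounded away from zero on its support.

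For functions $f^N$ on $Q_T$, we write $\pi^N_i\approx f^N$ if
\[
\lim_{N\to\infty}\mathbb P_{\mu^N_0}\bigg(\bigg|\int_0^T\langle\pi^N_{i,t},\varphi(t,\cdot)\rangle\,dt-\iint_{Q_T}f^N\varphi\bigg|>\varepsilon\bigg)=0
\]
for all $\varepsilon>0$ and $\varphi\in C^\infty(Q_T)$. If $f^N=f$ does not depend on $N$, we write $\pi^N_i\to f$.

\begin{theorem}[Vanishing interface]\label{thm1}
In Case 1, assume \textup{(A1)--(A3)} and \textup{(W$_1$)} with $u_0\ne0$ in $L^2(\T^d)$. Then $\pi^N_1\to u$ and $\pi^N_2\to0$, where $u(t)=e^{t\Delta}u_0$ solves the heat equation on $\T^d$.
\end{theorem}

We write $w_\pm=\max\{\pm w,0\}$.

\begin{definition}
A function $w\in L^\infty(Q_T)$ with $w_+\in L^2(0,T;H^1(\T^d))$ is a weak solution of the one-phase Stefan problem with initial value $w_0$ if
\begin{equation}\label{stefan}
\iint_{Q_T}(w\,\partial_t\varphi-\nabla w_+\cdot\nabla\varphi)+\int_{\T^d}w_0\,\varphi(0)=0
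\end{equation}
for all $\varphi\in H^1(Q_T)$ with $\varphi(T)=0$.
\end{definition}

\begin{theorem}[Moving interface]\label{thm2}
In Case 2, assume \textup{(A1)--(A3)} and \textup{(W$_m$)}. The Stefan problem with $w_0=u_0-v_0^m/m$ has exactly one weak solution $w$. Put
\[
u=w_+,\qquad v=(mw_-)^{1/m},\qquad Z=\Big\{(t,\theta)\in Q_T:\int_0^tu(s,\theta)\,ds=0\Big\}.
\]
Then $v=\one_Zv_0$, $\pi^N_1\to u$ and $\pi^N_2\approx\one_Zv^N_0$. In particular, $\pi^N_2\to v$ provided that $v^N_0\rightharpoonup v_0$.
\end{theorem}

The last proviso is automatic if $m=1$, or if $v^N_0$ converges almost everywhere. It is absent from \cite{H21}, but it cannot be dropped (Remark \ref{ex2}).

For Case 3, let $\Omega^u(t)=\{u(t,\cdot)>0\}$ and $\Omega^v(t)=\{v(t,\cdot)>0\}$, and let $\Gamma(t)$ be the complement of their union. We consider two conditions.
\begin{itemize}
\item[(R)] For $t\in[0,T]$, $\Gamma(t)$ is a smooth closed hypersurface, with $\Omega^u(t)$ on one side and $\Omega^v(t)$ on the other, which moves smoothly with normal velocity $V$. Each of $u$ and $v$ is smooth up to the boundary on the part of $Q_T$ where it is positive.
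\item[(S)] $Kv^N_0\to0$ in $L^1_{\rm loc}(G)$, where $G=\T^d\setminus\operatorname{supp}v_0$.
\end{itemize}

\begin{theorem}[Immovable interface]\label{thm3}
In Case 3, assume \textup{(A1)--(A3)} and \textup{(W$_1$)}, and put $v(t,\theta)=v_0(\theta)$. Then $\pi^N_2\to v$, and along a subsequence $\pi^N_1\to u$, where $u$ is a non-random function with the following properties.
\begin{enumerate}
\item We have $0\le u\le1$, $uv=0$ and $u,u^{m/2}\in L^2(0,T;H^1(\T^d))$. There is a non-negative $\zeta\in H^{-1}(Q_T)$ such that for all $\varphi\in H^1_0(Q_T)$,
\begin{equation}\label{weak3}
\iint_{Q_T}\Big\{-\Big(\frac{u^m}m-v\Big)\partial_t\varphi+\frac2mu^{m/2}\nabla u^{m/2}\cdot\nabla\varphi\Big\}+\frac{4(m-1)}{m^2}\langle\zeta,\varphi\rangle=0.
\end{equation}
\item Under \textup{(R)}, $V\equiv0$, $\Omega^u(0)=G$, and $u$ has boundary value $0$ on $(0,T]\times\Gamma(0)$.
\item Under \textup{(S)}, $\partial_tu=\Delta u$ in $(0,T]\times G$, with initial value $u_0$ in the weak sense. Under \textup{(R)} and \textup{(S)}, $\zeta=|\nabla u^{m/2}|^2$.
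\end{enumerate}
\end{theorem}

Condition (R) is among the hypotheses of the second half of \cite[Theorem 2.3]{H21}. Condition (S) is not, but (3) fails without it (Remark \ref{ex3}). It is the analogue of the fact, automatic for the fixed initial data of \cite{IMMN17}, that no reaction takes place outside $\operatorname{supp}v_0$.

\section{Strategy of proof}\label{sec:strategy}

From now on $N$ is large. The letter $C$ denotes constants which depend only on $d$, $T$, $m$, the $z_j$ and the constants in (A1) and (A2). Since $K\ge1$, constants and powers of $K$ can be absorbed in $e^{CK}$. By (A3), $e^{CK}=N^{o(1)}$.

\subsection{Comparison with a semi-discretized system}
Let $(u^N,v^N)$ be the solution of
\begin{equation}\label{ODE}
\begin{cases}
\partial_tu^N=\Delta^Nu^N-\alpha^N,\qquad&\alpha^N=Kc_{1,x}(u^N,v^N)\,u^Nv^N,\\
\partial_tv^N=-\beta^N,&\beta^N=Kc_{2,x}(u^N,v^N)\,u^Nv^N,
\end{cases}
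\end{equation}
on $\T^d_N$ with initial value $(u^N_0,v^N_0)$. The vector field is polynomial and nowhere points out of the unit cube. Hence the solution exists for all times, and $0\le u^N,v^N\le1$.

To treat the two species together, let $S=\{1,2\}\times\T^d_N$ and call $i$ the type of $a=(i,x)$. Put $\eta(i,x)=\eta_i(x)$, $\rho_t(1,x)=u^N(t,x)$ and $\rho_t(2,x)=v^N(t,x)$. The probabilistic part is the following estimate.

\begin{theorem}\label{prob}
For all $t\in[0,T]$ and $\phi:S\to[-1,1]$,
\[
\E_{\mu^N_0}\Big|N^{-d}\sum_{a\in S}\phi(a)\big(\eta_t(a)-\rho_t(a)\big)\Big|\le e^{CK}\big(N^{-1/2}+N^{-\delta_0/2}\big).
\]
\end{theorem}

\subsection{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}
The bound in Theorem \ref{prob} tends to zero, and a smooth test function varies by $O(1/N)$ on a cube of side $1/N$. Integration in $t$ and Markov's inequality therefore give $\pi^N_1\approx u^N$ and $\pi^N_2\approx v^N$. The three theorems now follow from the deterministic Theorems \ref{pde1}, \ref{pde2} and \ref{pde3}, respectively.\qed

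\section{Proof of Theorem \ref{prob}}\label{sec:prob}

\subsection{The dual process}
A \emph{bond} is an unordered pair of type-$1$ points of $S$ at neighboring sites. A particle at $a\in S$ is killed at rate $Kr_a(\eta)$, where
\[
r_a(\eta)=\prod_{b\in D(a)}\eta(b)
\]
and the set $D(a)\subset S\setminus\{a\}$ is read off from $r_{(1,x)}=c_{1,x}\eta_2(x)$ and $r_{(2,x)}=c_{2,x}\eta_1(x)$. In all three cases $|D(a)|\le m$, each point belongs to at most $m$ of the sets $D(a)$, and if $b\in D(a)$ then $a$ or $b$ has type $1$.

We can thus write $L_Nf=\sum_M\lambda_M(f\circ M-f)$, where $M$ runs over two kinds of maps. For each bond $\{a,b\}$ there is the exchange $\eta\mapsto\eta^{a,b}$, with $\lambda_M=N^2$. For each $a\in S$ there is the killing map $M_a$, which replaces $\eta(a)$ by $\eta(a)(1-r_a(\eta))$, with $\lambda_M=K$. Attach independent Poisson clocks of rates $\lambda_M$ to these maps.

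Let $f$ depend only on the coordinates in $A\subset S$. Define a random function $f_t$ and a random set $A_t$, starting from $f$ and $A$, as follows. When the clock of $M$ rings, replace $f_t$ by $f_t\circ M$. If $M$ is the exchange along $\{a,b\}$, apply the transposition of $a$ and $b$ to $A_t$. If $M=M_a$ and $a\in A_t$, add $D(a)$ to $A_t$; if $a\notin A_t$, leave $A_t$ unchanged. By induction, $f_t$ depends only on the coordinates in $A_t$, and $\|f_t\|_\infty\le\|f\|_\infty$. Let $E$ denote expectation over the clocks. Since $\frac d{dt}Ef_t=L_NEf_t$,
\begin{equation}\label{dual}
e^{tL_N}f=Ef_t .
\end{equation}

Let $P(A)$ be the set of ordered pairs of distinct points of $A$, at least one of which has type $1$. For $a=(i,x)$ and $b=(j,y)$, let $k(a,b)=x_1-y_1\in\Z/N\Z$ be the difference of the first spatial coordinates. Fix an integer $R\ge1$ with $|z_j|\le R$ for all $j$. Call a pair in $P(A)$ \emph{close} if $k(a,b)\in\{-R,\dots,R\}$, and let $n(A)$ be the number of close pairs.

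\begin{lemma}\label{close}
We have $E\int_0^Tn(A_t)\,dt\le e^{CK}|A|^2/N$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the generator of $A_t$. Exchanges preserve $|A|$, and killing maps add at most $m$ points at total rate $K|A|$. Hence $\mathcal L|A|^2\le CK|A|^2$, and $E|A_t|^2\le e^{CK}|A|^2$ for $t\le T$.

The function on $\Z/N\Z$ given by $h_0(k)=k(N-k)/(2N)$ for $0\le k\le N$ is even and has second difference $\one_{\{k=0\}}-1/N$. So $h(k)=\sum_{|j|\le R}h_0(k-j)$ is even, $0\le h\le CN$, and
\[
h''(k):=h(k+1)+h(k-1)-2h(k)=\one_{\{|k|\le R\}}-(2R+1)/N .
\]
In particular $2(h(1)-h(0))=h''(0)\ge0$. Put
\[
\Phi(A)=N^{-2}\sum_{(a,b)\in P(A)}h(k(a,b)),\qquad\text{so that}\quad 0\le\Phi(A)\le C|A|^2/N.
\]
Adding points to $A$ does not decrease $\Phi$. Under the exchanges, each type-$1$ point jumps to each neighboring site at rate $N^2$. A pair with $k(a,b)=k$ therefore contributes $h''(k)$ or $2h''(k)$ to $\mathcal L\Phi$, according as one or both of its points have type $1$. The only exception is a pair forming a bond in direction $e_1$. The exchange along this bond turns $k=\pm1$ into $-k$, so the contribution is $2(h(2)-h(1))\ge2h''(1)$. Altogether,
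\[
\mathcal L\Phi(A)\ge n(A)-C|A|^2/N .
\]
By Dynkin's formula, $E\int_0^Tn(A_t)\,dt\le E\Phi(A_T)+CN^{-1}\int_0^TE|A_t|^2\,dt$, and the lemma follows.
\end{proof}

\subsection{Product initial law}
Let $\nu_t$ be the product Bernoulli measure on $\{0,1\}^S$ with mean $\rho_t$, and write $\nu_t(g)=\int g\,d\nu_t$.

\begin{lemma}\label{chaos}
If $|f|\le1$ and $f$ depends only on the coordinates in $A$, then for $t\le T$,
\[
\big|\E_{\nu^N_0}f(\eta_t)-\nu_t(f)\big|\le e^{CK}|A|^2/N .
\]
\end{lemma}

\begin{proof}
Let $g$ depend only on the coordinates in a set $B$, with $|g|\le1$. Let $F(\rho)$ be the mean of $g$ under the product measure with mean $\rho$. Then $F$ is affine in each $\rho(a)$, and $\partial_aF(\rho_s)=\nu_s(\nabla_ag)$, where $\nabla_ag=g|_{\eta(a)=1}-g|_{\eta(a)=0}$. Below, the derivatives of $F$ are evaluated at $\rho_s$, and $\delta_{ab}=\rho_s(b)-\rho_s(a)$. By \eqref{ODE},
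\[
\frac d{ds}\nu_s(g)=N^2\sum_{\text{bonds }\{a,b\}}\delta_{ab}(\partial_aF-\partial_bF)-K\sum_a\rho_s(a)\,\nu_s(r_a)\,\nu_s(\nabla_ag).
\]
For the exchange $M$ along $\{a,b\}$ we have
\[
\nu_s(g\circ M-g)=F(\rho_s^{a,b})-F(\rho_s)=\delta_{ab}(\partial_aF-\partial_bF)-\delta_{ab}^2\,\partial_a\partial_bF .
\]
Also $g\circ M_a-g=-\eta(a)r_a\nabla_ag$, where $r_a\nabla_ag$ does not depend on $\eta(a)$. Subtracting,
\[
\frac d{ds}\nu_s(g)-\nu_s(L_Ng)=N^2\sum_{\text{bonds }\{a,b\}}\delta_{ab}^2\,\partial_a\partial_bF+K\sum_a\rho_s(a)\operatorname{Cov}_{\nu_s}(r_a,\nabla_ag).
\]
A term of the first sum vanishes unless $a,b\in B$. A term of the second vanishes unless $a\in B$ and some $b\in D(a)$ lies in $B$. In both cases $(a,b)$ is a close pair. Moreover $|\nabla_ag|\le2$, $|\partial_a\partial_bF|\le4$, and $N|\delta_{ab}|\le e^{CK}$ on bonds by Lemma \ref{grad} below. Hence
\begin{equation}\label{defect}
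\Big|\frac d{ds}\nu_s(g)-\nu_s(L_Ng)\Big|\le e^{CK}n(B).
\end{equation}
The expression inside the absolute value is linear in $g$. By \eqref{dual}, and \eqref{defect} applied to each realization of $f_{t-s}$,
\[
\big|\nu_t(f)-\nu_0(e^{tL_N}f)\big|=\bigg|\int_0^t\frac d{ds}\Big[\nu_s\big(e^{(t-s)L_N}f\big)\Big]ds\bigg|\le e^{CK}\int_0^tEn(A_{t-s})\,ds .
\]
Now apply Lemma \ref{close}.
\end{proof}

\subsection{General initial law}

\begin{proposition}[\cite{M86,M96}]\label{marton}
Let $\mu$ and $\nu$ be probability measures on $\{0,1\}^n$, where $\nu$ is a product measure. They have a coupling in which the expected number of differing coordinates is at most $(nH(\mu|\nu)/2)^{1/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{prob}]
Let $X=N^{-d}\sum_a\phi(a)(\eta_t(a)-\rho_t(a))$. For $a\ne b$, the function $f=(\eta(a)-\rho_t(a))(\eta(b)-\rho_t(b))$ has $\nu_t(f)=0$. Expanding the square and using Lemma \ref{chaos}, we get $\E_{\nu^N_0}X^2\le2N^{-d}+e^{CK}/N$. Thus $\E_{\nu^N_0}|X|\le e^{CK}N^{-1/2}$.

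Couple $\mu^N_0$ and $\nu^N_0$ by Proposition \ref{marton}. By (A2), the expected number of discrepancies is at most $CN^{d-\delta_0/2}$. Run the two processes by applying the same maps at the same Poisson times. An exchange preserves the number of discrepancies. The map $M_a$ creates at most one, and only if $D(a)$ already contains one. So the expected number at time $t$ is at most $Ce^{mKt}N^{d-\delta_0/2}$, and $\E_{\mu^N_0}|X|\le\E_{\nu^N_0}|X|+e^{CK}N^{-\delta_0/2}$.
\end{proof}

\section{Estimates on the discrete reaction-diffusion system \eqref{ODE}}\label{sec:PDE}

Unless limits are shown, $\int$ is over $\T^d$ and $\iint$ is over $Q_T$. The exponents $m_1,m_2,m_3$ are those of \eqref{exponents}.

\begin{lemma}\label{grad}
Uniformly on $Q_T$, we have $|\nabla^Nu^N|,|\nabla^Nv^N|\le e^{CK}$ and
\begin{equation}\label{local}
\alpha^N=K(u^N)^{m_1}(v^N)^{m_2}+O(e^{CK}/N),\qquad\beta^N=K(u^N)^{m_3}v^N+O(e^{CK}/N).
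\end{equation}
\end{lemma}

\begin{proof}
The translate $\rho'$ of $\rho$ by $e_j$ also solves \eqref{ODE}. In the maximum norm, the linear part of \eqref{ODE} generates a contraction semigroup, and the reaction is $(m+1)K$-Lipschitz on the unit cube. By (A1) and Duhamel's formula,
\[
\|\rho_t-\rho'_t\|_\infty\le\frac{C_0K}N+(m+1)K\int_0^t\|\rho_s-\rho'_s\|_\infty\,ds .
\]
Gronwall's inequality gives the gradient bounds. They allow us to replace each $x+z_j$ by $x$ in the rates, which gives \eqref{local}.
\end{proof}

Integration of \eqref{ODE} shows that $\iint\alpha^N\le1$ and $\iint\beta^N\le1$. In each case one of $\alpha^N$ and $\beta^N$ equals $Ku^Nv^N$, so
\begin{equation}\label{mass}
\iint Ku^Nv^N\le1 .
\end{equation}
For $\varphi\in C^\infty(Q_T)$ with $\varphi(T)=0$, multiplying the first equation by $\varphi(t,x/N)$ and summing by parts gives
\begin{equation}\label{weak}
\iint u^N(\partial_t\varphi+\Delta\varphi)+\int u^N_0\varphi(0)=\iint\alpha^N\varphi+o(1).
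\end{equation}
The next lemma adapts the computation in \cite[Lemma 2.1]{T26b} and keeps both dissipation terms.

\begin{lemma}\label{energy}
We have
\[
\iint\Big(|\nabla^Nu^N|^2+t\,|\partial_tu^N|^2+t\,K^2(u^N)^{m_1+m_3+1}(v^N)^{m_2}\Big)\le C .
\]
\end{lemma}

\begin{proof}
We drop the index $N$ from $u,v,\alpha,\beta$ and put
\[
\mathcal E(t)=\int\Big(\frac12|\nabla^Nu|^2+\frac K{m_1+1}u^{m_1+1}v^{m_2}\Big).
\]
The errors in \eqref{local} are uniformly $o(1)$, even after multiplication by $K$. Hence
\[
\frac12\frac d{dt}\int u^2=-\int|\nabla^Nu|^2-\int u\alpha\le-2\mathcal E+o(1),
\]
so $\int_0^T\mathcal E\,dt\le C$. This bounds the first term. Since $-\Delta^Nu+Ku^{m_1}v^{m_2}=-\partial_tu+o(1)$,
\begin{align*}
\mathcal E'&=\int\big(-\Delta^Nu+Ku^{m_1}v^{m_2}\big)\partial_tu-\frac{m_2K}{m_1+1}\int u^{m_1+1}v^{m_2-1}\beta\\
&\le-\frac12\int|\partial_tu|^2-\frac{m_2K^2}{m_1+1}\int u^{m_1+m_3+1}v^{m_2}+o(1).
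\end{align*}
Multiply by $t$, integrate, and use $\int_0^Tt\,\mathcal E'\,dt=T\mathcal E(T)-\int_0^T\mathcal E\,dt\ge-C$.
\end{proof}

\begin{lemma}\label{compact}
The sequence $(u^N)$ is relatively compact in $L^2(Q_T)$, and its limit points lie in $L^2(0,T;H^1(\T^d))$. If $k\ge1$, and $u^N\to u$ and $(v^N)^k\rightharpoonup\xi$ in $L^2(Q_T)$ along a subsequence, then $u\xi=0$.
\end{lemma}

\begin{proof}
Interpolate $u^N$ multilinearly in space. By Lemma \ref{energy}, the interpolant differs from $u^N$ by $O(1/N)$ in $L^2(Q_T)$. It is bounded in $L^2(0,T;H^1(\T^d))$, and in $H^1((s,T)\times\T^d)$ for each $s>0$. As it takes values in $[0,1]$, Rellich's theorem gives the first two assertions. Finally, $u\xi\ge0$ and $\iint u\xi=\lim\iint u^N(v^N)^k=0$ by \eqref{mass}.
\end{proof}

\begin{lemma}\label{slow}
Assume \textup{(W$_1$)}. Then $\iint\alpha^N\to0$ in Case 1, and $\iint\beta^N\to0$ in Case 3.
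\end{lemma}

\begin{proof}
In both cases the term in question is $\sigma^N=\min\{\alpha^N,\beta^N\}=K(u^N)^mv^N+o(1)$, and we have $m_1+m_3+1=m+2$ and $m_2=1$. Let $0<\varepsilon<1$ and $0<s<T$. Since $m\ge2$, distinguishing $y\le\varepsilon$ from $y>\varepsilon$ shows that $y^m\le\varepsilon y+\varepsilon^{-2}y^{m+2}$ for $y\ge0$. By \eqref{mass} and Lemma \ref{energy},
\[
\int_s^T\!\!\int\sigma^N\le\varepsilon+\frac C{\varepsilon^2sK}+o(1).
\]
For the initial layer, take a smooth $\psi:\T^d\to[0,1]$ and put $\psi^N(x)=\psi(x/N)$. Testing the two equations of \eqref{ODE} with $\psi^N$ and $1-\psi^N$, we get
\[
\int_0^s\!\!\int\sigma^N\le\int_0^s\!\!\int\big(\psi^N\alpha^N+(1-\psi^N)\beta^N\big)\le\int\big(\psi^Nu^N_0+(1-\psi^N)v^N_0\big)+s\|\Delta^N\psi^N\|_\infty .
\]
Add the two bounds, let $N\to\infty$, and then let $s,\varepsilon\to0$. This gives
\[
\limsup_{N\to\infty}\iint\sigma^N\le\int\big(\psi u_0+(1-\psi)v_0\big).
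\]
Since $u_0v_0=0$, the right side tends to zero as $\psi\to\one_{\{v_0>0\}}$ in $L^1(\T^d)$.
\end{proof}

\section{Case 1: Vanishing interface}\label{sec:1}

\begin{theorem}\label{pde1}
Under the assumptions of Theorem \ref{thm1}, $u^N\to e^{t\Delta}u_0$ and $v^N\to0$ in $L^2(Q_T)$.
\end{theorem}

\begin{proof}
By \eqref{weak} and Lemma \ref{slow}, every limit point $u$ of $(u^N)$ is a weak solution of the heat equation on $\T^d$ with initial value $u_0$. Taking Fourier coefficients gives $u=e^{t\Delta}u_0$, which is strictly positive for $t>0$. By Lemma \ref{compact}, the whole sequence converges to $u$, and every weak limit point of $(v^N)$ is zero. As $0\le v^N\le1$, this implies $v^N\to0$ in $L^2(Q_T)$.
\end{proof}

\section{Case 2: Moving interface}\label{sec:2}

As in \cite{IMMN17,H21}, the reaction cancels in the equation for $u-v^m/m$. We also use two classical devices for the Stefan problem: Oleinik's test function for uniqueness, and the time integral of $u$, known as the Baiocchi--Duvaut transform.

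\begin{theorem}\label{pde2}
Under the assumptions and in the notation of Theorem \ref{thm2}, the solution $w$ exists and is unique, and $v=\one_Zv_0$. Moreover $u^N\to u$ and $v^N-\one_Zv^N_0\to0$ in $L^2(Q_T)$.
\end{theorem}

\begin{proof}
Take a subsequence along which $u^N\to u$ and $(v^N)^m\rightharpoonup\xi$, and put $w=u-\xi/m$. By Lemma \ref{compact}, $w_+=u\in L^2(0,T;H^1(\T^d))$ and $mw_-=\xi$. By \eqref{local}, $\alpha^N=-\partial_t(v^N)^m/m+o(1)$. Insert this in \eqref{weak}, integrate by parts in time and pass to the limit. We obtain \eqref{stefan} for smooth $\varphi$, and by density for all admissible $\varphi$.

Let $\tilde w$ be another weak solution. Testing the difference of the two equations with $\varphi(t)=\int_t^T(w_+-\tilde w_+)\,ds$ gives
\[
\iint(w-\tilde w)(w_+-\tilde w_+)+\frac12\int|\nabla\varphi(0)|^2=0 .
\]
Thus $w_+=\tilde w_+$, and then $w=\tilde w$ by \eqref{stefan}. Consequently $u^N\to u$ and $(v^N)^m\rightharpoonup v^m$ along the whole sequence.

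It remains to find the limit of $v^N$ itself. Let $U(t)=\int_0^tu\,ds$, so that $Z=\{U=0\}$. We have $v^N=v^N_0\exp(-K\int_0^tu^N ds)$, and $\int_0^tu^Nds\to U$ in $L^2(Q_T)$. Hence, outside $Z$, $v^N\to0$ in measure and $v=0$.

Taking $\varphi(t)=\int_t^T\psi\,ds$ with smooth $\psi$ in \eqref{stefan} gives $\Delta U=w-w_0$. So $U(t)\in H^2(\T^d)$ for almost every $t$. The gradient of an $H^1$ function vanishes almost everywhere on the zero set of the function. Applying this to $U(t)$ and then to its first derivatives, we find $\Delta U=0$ almost everywhere on $Z$. Thus $w=w_0$ on $Z$, and taking negative parts gives $v=v_0$ there. Since $0\le v^N\le v^N_0$,
\[
\iint_Z(v^N_0-v^N)^m\le\iint_Z\big((v^N_0)^m-(v^N)^m\big)\longrightarrow\iint_Z(v_0^m-v^m)=0 .
\]
So the bounded sequence $v^N-\one_Zv^N_0$ tends to zero in measure, and hence in $L^2(Q_T)$.
\end{proof}

\begin{remark}\label{ex2}
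Let $m\ge2$, $K=\delta(\log N)^{1/2}$, $\mu^N_0=\nu^N_0$, $u^N_0=e^{-K}$ and
\[
v^N_0(x)=\tfrac12+\tfrac14\sin\big(2\pi\lfloor K\rfloor x_1/N\big).
\]
All the hypotheses of \cite[Theorem 2.2]{H21} hold, with $u_0=0$ and the constant
\[
v_0=\Big(\int_0^1\big(\tfrac12+\tfrac14\sin2\pi s\big)^mds\Big)^{1/m}>\tfrac12 .
\]
The Stefan solution is constant, so $v=v_0$. But the mass of $\pi^N_{2,0}$ tends to $\frac12$, and the mass of $\pi^N_{2,t}$ never increases. Hence $\pi^N_2\to v$ fails.
\end{remark}

\section{Case 3: Immovable interface}\label{sec:3}

\begin{theorem}\label{pde3}
Under the assumptions of Theorem \ref{thm3}, $v^N\rightharpoonup v_0$ in $L^2(Q_T)$. The sequence $(u^N)$ is relatively compact in $L^2(Q_T)$, and each limit point $u$ has the properties \textup{(1)--(3)} of that theorem.
\end{theorem}

\begin{proof}
By Lemma \ref{slow}, $\sup_t\int|v^N(t)-v^N_0|=\iint\beta^N\to0$, so $v^N\rightharpoonup v_0$. Lemma \ref{compact} gives the compactness, and shows that $uv_0=0$ and $u\in L^2(0,T;H^1(\T^d))$. The same space contains $u^{m/2}$, because $y\mapsto y^{m/2}$ is Lipschitz on $[0,1]$.

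(1) Define $\zeta\in H^{-1}(Q_T)$ by
\begin{equation}\label{zeta}
\frac{4(m-1)}{m^2}\,\zeta=(\Delta-\partial_t)\frac{u^m}m .
\end{equation}
Since $v$ does not depend on $t$ and $\nabla(u^m)=2u^{m/2}\nabla u^{m/2}$, this is \eqref{weak3}. By \eqref{weak}, $(\Delta-\partial_t)u\ge0$ in the sense of distributions. A space-time mollification $u_\varepsilon$ therefore satisfies
\begin{equation}\label{chain}
(\Delta-\partial_t)\frac{u_\varepsilon^m}m=u_\varepsilon^{m-1}(\Delta-\partial_t)u_\varepsilon+(m-1)u_\varepsilon^{m-2}|\nabla u_\varepsilon|^2\ge0
\end{equation}
for $\varepsilon<t<T-\varepsilon$. Letting $\varepsilon\to0$ gives $\zeta\ge0$.

(2) The smooth open sets $\Omega^v(t)$ move continuously, and for almost every $t$ they agree with $\{v_0>0\}$ up to a null set. Hence they do not depend on $t$, and their closure is $\operatorname{supp}v_0$. Thus $V\equiv0$ and $\Omega^u(t)=G$ for all $t$. For almost every $t$, the function $u(t)\in H^1(\T^d)$ vanishes on one side of $\Gamma(0)$, so its trace from the other side is zero. By (R) this extends to every $t$.

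(3) We have $0\le\alpha^N\le Kv^N_0$. Under (S), the right side of \eqref{weak} therefore tends to zero whenever $\varphi$ has compact support in $[0,T)\times G$. This is the heat equation in $G$ with initial value $u_0$. Suppose that (R) holds too. Then $\nabla(u^m)$ vanishes on $\partial G$, since $m\ge2$, so \eqref{zeta} has no boundary term. The identity in \eqref{chain}, applied to $u$ in $G$, gives $\zeta=\frac{m^2}4u^{m-2}|\nabla u|^2=|\nabla u^{m/2}|^2$.
\end{proof}

Without (S), type-$2$ particles can form obstacles of vanishing volume which still absorb type-$1$ particles. To see this we use a homogenization theorem.

\begin{proposition}[\cite{CM97}; see also \cite{CDR18}]\label{CM}
Let $G\subset\mathbb R^3$ be an open ball. Let $G_n$ be obtained by removing the closed balls of radius $n^{-3}$ around those points of $\frac2n\Z^3$ whose distance from $G^c$ exceeds $1/n$. Denote the Dirichlet Laplacians by $\Delta_G$ and $\Delta_{G_n}$. There is $c>0$ such that for every $f\in L^2(G)$, the function $(1-\Delta_{G_n})^{-1}f$, extended by zero, converges to $(1+c-\Delta_G)^{-1}f$ in $L^2(G)$.
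\end{proposition}

\begin{remark}\label{ex3}
Let $d=3$, $K=\delta(\log N)^{1/2}$ and $\mu^N_0=\nu^N_0$, and let $G$ be a ball of radius $1/4$ in $\T^3$. Put $v_0=\frac12\one_{G^c}$. Let $u_0\ge0$ be the principal eigenfunction of $-\Delta_G$, with eigenvalue $\lambda$ and maximum $\frac12$, extended by zero. Choose Lipschitz functions $0\le u_{0,n}\le u_0$ which vanish outside $G_n$ and equal $u_0$ at distance more than $n^{-3}$ from the removed balls. Consider the data
\[
u^N_0(x)=\max\{u_{0,n}(x/N),\,e^{-K}\},\qquad v^N_0(x)=\max\{\tfrac12-K\operatorname{dist}(x/N,G_n^c),\,e^{-K}\}.
\]
For fixed $n$ and large $N$ they satisfy (A1), with $C_0$ independent of $n$. They also satisfy (W$_1$) and (S), with limits $u_{0,n}$ and $\frac12\one_{G_n^c}$. By Theorem \ref{pde3}, each limit point of $(u^N)$ lies in $L^2(0,T;H^1_0(G_n))$ and solves the heat equation in $G_n$ with initial value $u_{0,n}$. Thus $u^N\to e^{t\Delta_{G_n}}u_{0,n}$. Strong convergence of resolvents implies that of semigroups, so by Proposition \ref{CM} these limits converge in $L^2(Q_T)$, as $n\to\infty$, to
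\[
u=e^{-(\lambda+c)t}u_0 .
\]
Now let $n=n(N)\to\infty$ so slowly that $K\ge n^3$, (A1) holds and $u^N\to u$. The $3n^{-3}$-neighborhood of the removed balls has volume $O(n^{-6})$, which is summable in $n$. By the Borel--Cantelli lemma, $(u^N_0,v^N_0)\to(u_0,v_0)$ almost everywhere. The pair $(u,v_0)$ satisfies (R), and
\[
\zeta=|\nabla u^{m/2}|^2+\frac{cm^2}{4(m-1)}u^m
\]
is bounded. So all the hypotheses of \cite[Theorem 2.3]{H21} hold, including those on regularity. Yet $\partial_tu=\Delta u-cu$ in $G$, and $\zeta\ne|\nabla u^{m/2}|^2$.
\end{remark}

\end{document}
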